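\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem*{restateA}{Theorem \ref{thm:prime}}
\newtheorem*{restateB}{Theorem \ref{thm:density}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\disc}{\operatorname{disc}}

\title{Counting Value Sets over Prime Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many distinct values does a polynomial take modulo a prime $p$? We prove that computing this number is \#P-complete under zero-error randomized reductions, even when the polynomial is given by its full list of coefficients. This answers at once the two hardness questions of Cheng, Hill and Wan, on sparse polynomials over prime fields and on dense polynomials. For every fixed $0<\varepsilon<1$, the problem remains hard when the degree is at most $(\log p)^{\varepsilon}$ and an additive error of $p/2^{(\log p)^{\varepsilon}}$ is allowed. Unless $\mathrm{P}^{\#\mathrm{P}}=\mathrm{BPP}$, it cannot be solved efficiently on any set of primes of positive lower density. The proof shows that the main term in the classical asymptotic formula for the size of a value set is already hard to compute.
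\end{abstract}

\section{Introduction}

Let $\F_q$ be a finite field of order $q=p^m$, with $p$ prime, and let $f\in\F_q[x]$ have degree $d\ge1$. The \emph{value set} of $f$ is
\[ V_f=\{f(\alpha):\alpha\in\F_q\}. \]
This paper is about the cost of computing its cardinality $\#V_f$.

Several things about $V_f$ are easy to compute. An element $t$ belongs to it exactly when $\gcd(f-t,x^q-x)\neq1$, and this can be tested in time $(d\log q)^{O(1)}$. For dense $f$ the counting problem is therefore in \#P. Since $\#V_f\ge q/d$, random sampling estimates $\#V_f$ with relative error $\eta$ in time polynomial in $d$, $\log q$ and $1/\eta$; see \cite{MG,GKS}. Whether $\#V_f=q$ can be decided in deterministic polynomial time \cite{Kayal}.

There is also an asymptotic formula, due to Birch and Swinnerton-Dyer \cite{BSD} for general polynomials and to Cohen \cite{Cohen} for arbitrary ones:
\begin{equation}\label{eq:cohen}
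\#V_f=c_f\,q+O_d(\sqrt q).
\end{equation}
For separable $f$, the constant $c_f$ is the proportion of permutations having a fixed point in a certain coset of the monodromy group of $f$.

Ma and von zur Gathen \cite{MG} asked for the complexity of exact counting. Cheng, Hill and Wan \cite{CHW} gave an algorithm with running time $(pmd)^{O(d)}$. They also proved \#P-hardness for sparse polynomials over $\F_{2^m}$ and, under randomized reductions, for straight-line programs over $\F_p$. They named as their most important open problem the search for an algorithm with running time $(d\log q)^{O(1)}$, and they asked two questions in the opposite direction. Is counting hard for sparse polynomials over prime fields? Is it hard for dense polynomials?

Related hardness results concern points on sparse curves \cite{GKS} and roots of sparse polynomials over prime fields \cite{BCR}. Like the reductions in \cite{CHW}, they rely on exponents that are exponentially large in the length of the input. We have found no hardness result in the literature for value sets of either sparse or dense polynomials over prime fields. Indeed, the closest problem, counting points on a dense plane curve, can be solved in quantum polynomial time \cite{Kedlaya}.

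\subsection{Our results}

We answer both questions with one theorem. Throughout, $\log$ is the logarithm to base $2$. For $0<\varepsilon<1$, the \emph{$\varepsilon$-approximate value set problem} is as follows. Given a prime $p$ and a dense polynomial $f\in\F_p[x]$ of degree at most $(\log p)^\varepsilon$, find an integer $X$ with
\[ |X-\#V_f|\le p/2^{(\log p)^\varepsilon}. \]

\begin{restateA}
Counting the value set of a dense polynomial over a prime field is \#P-complete under zero-error randomized Turing reductions. For every fixed $0<\varepsilon<1$, the $\varepsilon$-approximate value set problem is \#P-hard under such reductions.
\end{restateA}

A dense polynomial is in particular a sparse one, so the sparse problem over prime fields is hard as well. Sampling finds $\#V_f/p$ to $O(\log\log p)$ binary places in polynomial time, while by the theorem it is \#P-hard to find $(\log p)^\varepsilon$ places.

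The hardness does not depend on a special choice of the prime.

\begin{restateB}
Let $0<\varepsilon<1$, and let $\cP$ be a set of primes of positive lower density among all primes. Suppose that a randomized polynomial-time algorithm solves the $\varepsilon$-approximate value set problem with probability at least $2/3$ on every input with $p\in\cP$. Then $\mathrm{P}^{\#\mathrm{P}}=\mathrm{BPP}$.
\end{restateB}

The algorithm in this statement may give wrong answers for primes outside $\cP$, and membership in $\cP$ need not be decidable. Neither theorem uses an unproved hypothesis about primes.

The idea is to store a counting problem in the constant $c_f$ of \eqref{eq:cohen}. We take
\[ f=(g_0\circ g_1\circ g_2\circ g_3)^n,\qquad n\mid p-1, \]
where the exponent is an ordinary power. Write $h$ for the composition inside the brackets, and let $\zeta$ have order $n$. Then $y^n\in V_f$ exactly when one of the $n$ equations $h(x)=\zeta^iy$ is solvable. We arrange that the Galois groups of these equations are independent except for relations among discriminants. The relations form a binary linear code, which we control by prescribing critical values of $h$. The constant $c_f$ is then determined by one value of a weight enumerator of this code, at arguments of such different sizes that the coefficients we need can be read off.

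The main obstacle is that the code must be invariant under cyclic shifts, so it cannot be chosen freely. This is why there are three inner factors. The first supplies the cuts of a complete bipartite graph. The other two break the symmetry and erase all edges outside a prescribed subgraph.

Some of the ingredients are known. The link between weight enumerators and fixed points in permutation groups is due to Cameron \cite{Cameron}, and it was used for hardness results about groups given by generators in \cite{CW,GJ}. The groups there can be chosen at will, whereas ours must be the monodromy group of a polynomial of small degree. The study of compositions through wreath products and their fixed points goes back to Odoni \cite{Odoni}. Recent work \cite{KNR,BKN} shows that monodromy groups of compositions are usually large. Our groups are large in a similar sense, and the hard information sits in the sign characters that such results leave undetermined.

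\section{Background}

\subsection{The cut counting problem}

Let $\Gamma$ be a graph with $\nu$ vertices and $\mu$ edges. Let $c_l$ be the number of vertex subsets with exactly $l$ edges leaving them. The \emph{cut counting problem} asks for $c_0,\dots,c_\mu$. It is \#P-hard, since counting the maximum cuts is \#P-complete \cite{JS}.

We need a form of this problem that lives on a cyclic group. Let $a,b>1$ be coprime odd integers and put $n=ab$. Write $\Z_n=\Z/n\Z$, and identify $\Z_a\times\Z_b$ with $\Z_n$ by $(s,t)\mapsto sb+ta$. Let $\cC$ be the space of functions $v:\Z_n\to\F_2$ satisfying
\begin{equation}\label{eq:code}
v(l)+v(l+a)+v(l+b)+v(l+a+b)=0\qquad(l\in\Z_n).
\end{equation}
Viewed as $a\times b$ arrays, these are the functions whose adjacent $2\times2$ blocks all sum to zero. Thus $\cC$ consists of the functions $v(s,t)=\xi(s)+\xi'(t)$, each arising from exactly two pairs $(\xi,\xi')$. In particular $\#\cC=2^{a+b-1}\le2^n$. For $E\subseteq\Z_n$ put
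\[ Z_E(T)=\sum_{v\in\cC}T^{\#\{l\in E\,:\,v(l)=1\}}. \]

\begin{proposition}\label{prop:cuts}
Suppose that $a,b\ge\max(\nu,\mu)+2$. In time polynomial in $n$ one can find a set $E\subseteq\Z_n\setminus\{0\}$ of odd cardinality such that $c_0,\dots,c_\mu$ can be computed from $Z_E$ in polynomial time.
\end{proposition}

\begin{proof}
Subdivide each edge of $\Gamma$ once, and add one isolated edge. The result is bipartite, with $\nu+1$ vertices on one side, $\mu+1$ on the other, and $2\mu+1$ edges. Add isolated vertices and label the sides by $\Z_a$ and $\Z_b$, so that $0\in\Z_a$ is isolated. Let $E$ be the edge set.

Now $2Z_E$ counts the two-colourings of this graph by the number of edges whose ends have different colours. A subdivided edge contributes $2T$ if its original ends have different colours, and $1+T^2$ otherwise. Hence
\[ Z_E(T)=2^{a+b-\nu-\mu-2}(1+T)\sum_{l=0}^{\mu}c_l\,(2T)^l(1+T^2)^{\mu-l}. \]
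The lowest power of $T$ that multiplies $c_l$ is $T^l$, so the $c_l$ can be found one after another.
\end{proof}

\subsection{Monodromy groups}

Let $k=\F_q$, with algebraic closure $\bar k$, and let $g\in k[x]$ be monic with $2\le\deg g<p$. The roots of $g'$ in $\bar k$ are the \emph{critical points} of $g$, and their images are its \emph{critical values}. We call $g$ \emph{Morse} if it has $\deg g-1$ distinct critical values. The \emph{monodromy group} of $g$ is the Galois group of $g(X)-y$ over $\bar k(y)$, acting on the roots. We use the following standard facts; see \cite[\S4.4]{Serre} and \cite{Turnwald}.

\begin{enumerate}
\item[(M1)] An inertia group above $y=y_0\in\bar k$ is cyclic. The cycle lengths of a generator are the multiplicities of the roots of $g(X)-y_0$.
\item[(M2)] The monodromy group of a Morse polynomial is the full symmetric group.
\item[(M3)] If $g$ is not a composition of two polynomials of smaller degree over $\bar k$, its monodromy group is primitive. A primitive group containing a transposition is the full symmetric group.
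\item[(M4)] If $g$ is Morse of degree $s$, then $\disc(g(X)-w)=(-1)^{s(s-1)/2}s^s\prod_c(c-w)$, where $c$ runs over the critical values.
\end{enumerate}

We also need the Chebotarev density theorem with a crude but uniform error term. The following form comes from \cite[Proposition 6.4.8]{FJ}, after bounding the genus by the Riemann--Hurwitz formula.

\begin{proposition}\label{prop:cheb}
Let $L/k(y)$ be a tamely ramified Galois extension with group $K$, such that $k$ is algebraically closed in $L$. Suppose that it ramifies over at most $s\ge1$ points of $\mathbb P^1(\bar k)$. If $S\subseteq K$ is a union of conjugacy classes, then the number of unramified $y_0\in k$ with Frobenius class in $S$ is
\[ \frac{\#S}{\#K}\,q+O\big(s\,\#K\sqrt q\big), \]
with an absolute implied constant.
\end{proposition}

\section{Fixed points on a tree}\label{sec:tree}

From now on $n$ is odd and larger than a suitable absolute constant. Put
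\[ r=2n+16,\qquad (m_0,m_1,m_2,m_3)=(r,\,5,\,2,\,n+1). \]
Let $\cT$ be the rooted tree in which each vertex at depth $j\le3$ has $m_j$ children, and whose leaves are at depth $4$. The numbers of vertices at depths $1,2,3$ are
\[ t_1=r,\qquad t_2=5r,\qquad t_3=10r. \]
All three are even. Let $H$ be the automorphism group of $\cT$, and let $H_j$ be the automorphism group of its truncation at depth $j$.

Order the children of each vertex. An element $\pi\in H$ is then the same as a family of \emph{labels} $\pi_w\in S_{m_j}$, one for each vertex $w$ at each depth $j\le3$. The label $\pi_w$ describes how the children of $w$ are sent to the children of $\pi(w)$. For uniformly random $\pi$ the labels are independent and uniform. For $j=1,2,3$ the formula
\[ \psi_j(\pi)=\prod_{w\text{ at depth }j}\sgn(\pi_w) \]
defines a character of $H$. Let $H^+$ be the intersection of the three kernels, so that $H/H^+\cong\{\pm1\}^3$.

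\begin{proposition}\label{prop:normal}
Let $\tau\in H$ be an involution that exchanges two of the subtrees rooted at depth $1$ and fixes the others pointwise. Every normal subgroup of $H$ containing $\tau$ contains $H^+$.
\end{proposition}

\begin{proof}
Write $H=J^r\rtimes S_r$, where $J$ is the automorphism group of one such subtree. The element $\tau$ is conjugate to the transposition $(1\,2)\in S_r$. So the normal subgroup contains $S_r$. It also contains the commutators $(x,x^{-1},1,\dots,1)$ of $(1\,2)$ with elements of the first copy of $J$, and all their coordinate permutations. The commutator of $(x,x^{-1},1,\dots)$ and $(z,1,z^{-1},\dots)$ is $([x,z],1,\dots,1)$. Consequently the subgroup contains every $(x_1,\dots,x_r;\sigma)$ with $x_1\cdots x_r\in[J,J]$.

The group $J$ is an iterated wreath product of three symmetric groups. Its abelianization is $\{\pm1\}^3$, given by the products of the signs on its three levels. The set just found is therefore $H^+$.
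\end{proof}

Let $\Delta(\pi)$ be $1$ if $\pi$ fixes no leaf, and $0$ otherwise. We need the averages of $\Delta$ against the characters of $H/H^+$. Write $\fix\sigma$ for the number of fixed points of a permutation $\sigma$. We use the identities
\begin{align*}
\frac1{s!}\sum_{\sigma\in S_s}z^{\fix\sigma}&=\sum_{l=0}^s\frac{(z-1)^l}{l!},\\
\frac1{s!}\sum_{\sigma\in S_s}\sgn(\sigma)z^{\fix\sigma}&=\frac{(z-1)^{s-1}(z+s-1)}{s!}.
\end{align*}
The first is inclusion--exclusion. The sum in the second is the determinant of the matrix with $z$ on the diagonal and $1$ elsewhere.

Let $\delta_j$ be the probability that a random automorphism of a subtree rooted at depth $j$ fixes no leaf. Then $\delta_4=0$ and $\delta_j=\sum_{l\le m_j}(\delta_{j+1}-1)^l/l!$. Put
\[ A_0=\delta_0,\qquad A_j=\frac1{\#H_j}\left(\frac{(\delta_{j+1}-1)^{m_j-1}(\delta_{j+1}+m_j-1)}{m_j!}\right)^{t_j}\quad(j=1,2,3). \]
These are rational numbers, computable in time polynomial in $n$.

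\begin{proposition}\label{prop:fourier}
Let $I\subseteq\{1,2,3\}$. Let $j$ be the largest element of $I$, or $0$ if $I$ is empty. Then
\[ \frac1{\#H}\sum_{\pi\in H}\Delta(\pi)\prod_{i\in I}\psi_i(\pi)=A_j. \]
Each $A_j$ lies in $(0,1]$. Moreover $A_0\ge1/3$, and as $n\to\infty$,
\begin{equation}\label{eq:sizes}
A_1,\,A_2=2^{-(2+o(1))n\log n},\qquad A_3=2^{-(20+o(1))n^2\log n}.
\end{equation}
\end{proposition}

\begin{proof}
The case $j=0$ is the definition of $A_0$. For $j\ge1$, condition on the labels at depths less than $j$. They determine the action of $\pi$ at depth $j$, and also $\psi_i(\pi)$ for $i<j$. If some vertex $w$ at depth $j$ is moved, then $\Delta(\pi)$ does not depend on $\pi_w$, and averaging $\sgn(\pi_w)$ gives zero. Otherwise all those labels are trivial, which happens with probability $1/\#H_j$. In that case the $t_j$ subtrees at depth $j$ are independent, and each contributes the average of $\sgn(\sigma)\delta_{j+1}^{\fix\sigma}$ over $S_{m_j}$. This proves the formula.

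At least a third of the elements of $S_r$ have no fixed point, so $A_0\ge1/3$. Next, $1/3\le\delta_3\le1/2$ and $\delta_2=(1+\delta_3^2)/2\le5/8$. So for $j=1,2$ the expression in large brackets has absolute value between a positive constant and $1$. For $j=3$ its absolute value is $n/(n+1)!$. Since $t_j$ is even, $A_j>0$. Finally $\#H_j=r!\,2^{O(r)}$ for $j=1,2,3$, and \eqref{eq:sizes} follows from Stirling's formula.
\end{proof}

\section{The value set and cut counting}\label{sec:construction}

In this section $n=ab$ with $a,b>1$ odd and coprime. The field $k=\F_q$ has characteristic $p>n^3$, and $\zeta\in k$ is a given element of order $n$. Let $E\subseteq\Z_n\setminus\{0\}$ have odd cardinality, and put
\[ M=\Z_n\setminus(E\cup\{0\}). \]
Then $n-\#M$ is even, and so $M$ is not empty.

\subsection{The polynomial}

The three inner factors are
\[ g_1=x^5-75x^3+1620x,\qquad g_2=x^2,\qquad g_3=x^{n+1}-(n+1)x+\lambda, \]
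with $\lambda\in\F_p$ to be chosen. We have $g_1'=5(x^2-9)(x^2-36)$. The sets of critical values of the three polynomials are
\[ C_1=\{\pm1296,\pm3078\},\qquad C_2=\{0\},\qquad C_3=\{\lambda-n\zeta^l:l\in\Z_n\}. \]
As $p$ is large, all three polynomials are Morse. Put $u_l=g_1((\lambda-n\zeta^l)^2)$ and
\[ B_1=C_1,\qquad B_2=g_1(C_2)=\{0\},\qquad B_3=g_1(g_2(C_3))=\{u_l:l\in\Z_n\}. \]
As a polynomial in $\lambda$, each $u_l$ has degree $10$, and $u_l-u_{l'}$ has degree $9$ for $l\ne l'$. So for all but $O(n^2)$ values of $\lambda$, the set $B=B_1\cup B_2\cup B_3$ has exactly $n+5$ elements. We find such a value by trying $\lambda=0,1,2,\dots$.

Let $U=\langle\zeta\rangle$. Choose $\gamma,\omega\in\{1,\dots,2n+1\}$ so that the cosets $U$, $\gamma U$, $\omega U$ are distinct, and let $Y$ be their union. Define $\phi:B\to k$ as follows. It maps $B_1$ bijectively onto $\{1,\zeta^a,\zeta^b,\zeta^{a+b}\}$, and
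\[ \phi(0)=\gamma,\qquad \phi(u_l)=\begin{cases}\gamma\zeta^{-l}&\text{if }l\in M,\\ 0&\text{if }l\notin M.\end{cases} \]
Since $0\notin M$, each nonzero value of $\phi$ is taken only once. No value of $\phi$ lies in $\omega U$.

\begin{proposition}\label{prop:outer}
In deterministic polynomial time one can find a monic $g_0\in k[x]$ of degree $r$, and an element $\beta\in k^*\setminus B$, with the following properties.
\begin{enumerate}
\item[(i)] $g_0$ agrees with $\phi$ on $B$.
\item[(ii)] The only critical point of $g_0$ whose value lies in $Y$ is $\beta$. It is a simple root of $g_0'$, and $g_0(\beta)=\omega$.
\item[(iii)] The monodromy group of $g_0$ is $S_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take any $\beta\in\F_p^*\setminus B$. Put $R=(x-\beta)^3\prod_{u\in B}(x-u)$, which has degree $n+8=r/2$. By the Chinese remainder theorem there is a polynomial $g$ with $\deg(g-x^r)<r/2$ that agrees with $\phi$ on $B$ and satisfies
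\[ g\equiv\omega+(x-\beta)^2\pmod{(x-\beta)^3}. \]
We take $g_0=g+\kappa R$ with $\kappa\in\F_p$. Property (i) and the last sentence of (ii) hold for every $\kappa$.

Suppose that $\alpha\ne\beta$ is a critical point of $g_0$ with $g_0(\alpha)=y_0\in Y$. If $\alpha\in B$, then $R'(\alpha)\neq0$ and $\kappa=-g'(\alpha)/R'(\alpha)$. Otherwise $R(\alpha)\ne0$, so $\kappa=(y_0-g(\alpha))/R(\alpha)$ and $\alpha$ is a root of $g'R-(g-y_0)R'$. This polynomial does not depend on $\kappa$, and it has degree less than $2r$ and leading coefficient $r/2\ne0$. Hence only $O(n^2)$ values of $\kappa$ violate (ii). We try $\kappa=0,1,2,\dots$ until
\[ \gcd\Big(g_0',\prod_{y_0\in Y}(g_0-y_0)\Big)=x-\beta. \]

By (ii) and (M1), the monodromy group contains a transposition. By (M3) it remains to rule out a decomposition $g_0=P\circ Q$ with $2\le s=\deg Q\le r/2$. We may take $P$ and $Q$ monic with $Q(0)=0$. If $Q\neq x^s$, let $cx^t$ be its second highest term, so that $1\le t<s$. Then $g_0$ contains the term $(r/s)c\,x^{r-s+t}$, whose degree lies strictly between $r/2$ and $r$. But $\deg(g_0-x^r)\le r/2$, so $Q=x^s$. Multiplying $\beta$ by a nontrivial $s$th root of unity now gives a second critical point with value $\omega$. This contradicts (ii).
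\end{proof}

Put $h_j=g_0\circ\dots\circ g_j$ and $h=h_3$. Our polynomial is
\[ f=h(x)^n,\qquad d=\deg f=20n(n+1)(n+8). \]
By the chain rule, the critical values of $h_j$ are those of $g_0$ together with the elements of $\phi(B_1\cup\dots\cup B_j)$. Note that $\deg h<p$.

\subsection{The Galois group}

Let $L$ be the splitting field of $\prod_{i\in\Z_n}(h(X)-\zeta^iy)$ over $k(y)$. Put
\[ K=\Gal(L/k(y)),\qquad \bar K=\Gal(L\bar k/\bar k(y))\subseteq K. \]
For each $i\in\Z_n$ form a tree $\cT_i$ with root $\zeta^iy$, in which the children of a vertex $w$ at depth $j$ are the roots of $g_j(X)=w$. Its vertices at depth $j+1$ are the roots of $h_j(X)=\zeta^iy$. Ordering the children identifies $\cT_i$ with $\cT$ and embeds $K$ in $H^n$. Since $p\nmid\#H$, all ramification is tame.

\begin{proposition}\label{prop:large}
The group $\bar K$ contains $(H^+)^n$.
\end{proposition}

\begin{proof}
We first show that $\bar K$ projects onto each of the $n$ factors $H$. After replacing $y$ by $\zeta^iy$, it suffices to treat $\cT_0$. We prove by induction on $j$ that $\bar K$ induces all of $H_{j+1}$ on the truncation of $\cT_0$ at depth $j+1$. For $j=0$ this is Proposition~\ref{prop:outer}(iii).

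For $j\in\{1,2,3\}$, choose a nonzero $y_j\in\phi(B_j)$. This is possible for $j=3$ because $M\neq\emptyset$. By Proposition~\ref{prop:outer}(ii), $y_j$ is not a critical value of $g_0$. It has only one preimage under $\phi$, so it is not a critical value of $h_{j-1}$, and exactly one element of $C_j$ is sent to it by $h_{j-1}$. As $g_j$ is Morse, $h_j-y_j$ has one double root and all its other roots are simple. By (M1), an inertia generator above $y_j$ fixes all vertices at depth $j$ and acts at depth $j+1$ as a transposition of two siblings.

The stabilizer in $\bar K$ of a vertex $w$ at depth $j$ is the Galois group over $\bar k(y,w)=\bar k(w)$. It acts on the children of $w$ as the monodromy group of $g_j$, which is $S_{m_j}$ by (M2). By induction $\bar K$ is transitive at depth $j$. So the conjugates of our transposition include all transpositions of siblings at depth $j+1$. These generate the kernel of $H_{j+1}\to H_j$, which completes the induction.

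Now fix $i$, and consider an inertia generator above $y=\zeta^{-i}\omega$. The only critical value of $h$ in $\omega U$ is $\omega$, so the generator acts trivially on $\cT_l$ for $l\ne i$. The polynomial $g_0-\omega$ has exactly one multiple root, which is double. None of its roots lies in $B$, the set of critical values of $g_1\circ g_2\circ g_3$. By (M1), the generator acts on $\cT_i$ as an involution that exchanges two vertices at depth $1$ and moves exactly $2(\deg h)/r$ leaves. These must be the leaves below those two vertices. So it is an involution $\tau$ as in Proposition~\ref{prop:normal}.

The intersection of $\bar K$ with the $i$th factor $H$ is normal in that factor, because $\bar K$ projects onto it. The intersection contains $\tau$, and hence $H^+$.
\end{proof}

The characters of $H^n/(H^+)^n$ are indexed by triples $v=(v_1,v_2,v_3)$ of functions $\Z_n\to\F_2$:
\[ \Psi_v\big((\pi_i)_{i\in\Z_n}\big)=\prod_{i\in\Z_n}\prod_{j=1}^3\psi_j(\pi_i)^{v_j(i)}. \]
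Let $\cW$ be the space of triples satisfying
\begin{equation}\label{eq:W}
v_1\in\cC,\qquad v_2(l)=\sum_{e\in M}v_3(l-e)\quad(l\in\Z_n).
\end{equation}
It is invariant under translations of $\Z_n$, and $\#\cW=2^n\,\#\cC\le4^n$.

\begin{proposition}\label{prop:group}
We have $K=\bar K=\bigcap_{v\in\cW}\ker\Psi_v$. In particular, $k$ is algebraically closed in $L$.
\end{proposition}

\begin{proof}
Both groups contain $(H^+)^n$, so each is the intersection of the kernels of the $\Psi_v$ that are trivial on it. We show that for both groups these are exactly the $\Psi_v$ with $v\in\cW$.

For $j=1,2,3$, let $\Theta_{i,j}\in L$ be the product, over all vertices $w$ at depth $j$ of $\cT_i$, of the Vandermonde determinant of the ordered children of $w$. An element $(\pi_l)\in K$ multiplies $\Theta_{i,j}$ by $\psi_j(\pi_i)$. These vertices $w$ are the roots of the monic polynomial $h_{j-1}(X)-\zeta^iy$, so (M4) gives
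\[ \Theta_{i,j}^2=(\pm m_j^{m_j})^{t_j}\prod_{c\in C_j}\big(h_{j-1}(c)-\zeta^iy\big)
=(\pm m_j^{m_j})^{t_j}\prod_{u\in B_j}\big(\phi(u)-\zeta^iy\big). \]
The constant is a square in $k^*$ because $t_j$ is even. Put
\[ D_v(y)=\prod_{i\in\Z_n}\prod_{j=1}^3\prod_{u\in B_j}\big(\phi(u)-\zeta^iy\big)^{v_j(i)}, \]
with the exponents read as $0$ or $1$. Then $\Psi_v$ is trivial on $K$ exactly when $D_v$ is a square in $k(y)$. It is trivial on $\bar K$ exactly when $D_v$ is a square in $\bar k(y)$.

All roots of $D_v$ lie in $U\cup\gamma U\cup\{0\}$. Modulo $2$, their multiplicities are
\[
\begin{array}{ll}
v_1(l)+v_1(l+a)+v_1(l+b)+v_1(l+a+b)&\text{at }y=\zeta^{-l},\\[2pt]
v_2(l)+\sum_{e\in M}v_3(l-e)&\text{at }y=\gamma\zeta^{-l},\\[2pt]
(n-\#M)\sum_i v_3(i)&\text{at }y=0.
\end{array}
\]
The last is always zero. So $D_v$ is a square in $\bar k(y)$ exactly when $v\in\cW$. In that case $D_v$ has even degree, and its leading coefficient is a power of $\zeta$. This is a square in $k$ because $n$ is odd. Hence $D_v$ is then a square in $k(y)$ as well.
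\end{proof}

\subsection{The size of the value set}

Let $\rho$ be the proportion of elements of $K$ that fix no leaf in any of the $n$ trees.

\begin{proposition}\label{prop:count}
We have
\[ \#V_f=\frac{1-\rho}{n}\,q+O\big(d\,\#K\sqrt q\big), \]
with an absolute implied constant, and $\#K\le2^{O(n^3\log n)}$.
\end{proposition}

\begin{proof}
Every nonzero element of $V_f$ is of the form $y_0^n$ for exactly $n$ elements $y_0\in k^*$. For $y_0\in k^*$, the element $y_0^n$ lies in $V_f$ exactly when $\zeta^iy_0\in V_h$ for some $i$.

Discard the fewer than $d$ values $y_0\in\bar k$ for which some $\zeta^iy_0$ is a critical value of $h$. Together with $\infty$, they include all the branch points of $L/k(y)$. For any remaining $y_0\in k$, the solutions of $h(x)=\zeta^iy_0$ in $k$ correspond to the leaves of $\cT_i$ fixed by a Frobenius element at $y_0$. Proposition~\ref{prop:cheb} now gives the formula. The bound on $\#K$ follows from $\log\#H=O(n^2\log n)$.
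\end{proof}

Define
\[ \theta=A_1/A_0,\qquad \Lambda=nA_3A_2^{\#M}A_0^{\#E},\qquad
\rho_0=\frac{A_0^n}2\sum_{s=0}^a\sum_{t=0}^b\binom as\binom bt\theta^{s(b-t)+t(a-s)}. \]
These rational numbers can be computed in time polynomial in $n$.

\begin{proposition}\label{prop:expansion}
We have $0\le\rho-\rho_0-\Lambda Z_E(\theta)\le4^nA_3^2$.
\end{proposition}

\begin{proof}
We argue as in the usual proof of the MacWilliams identity. By Proposition~\ref{prop:group}, the indicator function of $K$ in $H^n$ is $(\#\cW)^{-1}\sum_{v\in\cW}\Psi_v$, and $\#K\cdot\#\cW=(\#H)^n$. Proposition~\ref{prop:fourier} therefore gives
\[ \rho=\sum_{v\in\cW}\frac1{(\#H)^n}\sum_{\pi\in H^n}\Psi_v(\pi)\prod_{i\in\Z_n}\Delta(\pi_i)
=\sum_{v\in\cW}\prod_{i\in\Z_n}A_{j(v,i)}. \]
Here $j(v,i)$ is the largest $j$ with $v_j(i)=1$, or $0$ if there is none. We sort the terms by the support of $v_3$.

If $v_3=0$, then $v_2=0$ by \eqref{eq:W}. These terms add up to $A_0^nZ_{\Z_n}(\theta)$, which equals $\rho_0$ by the description of $\cC$ following \eqref{eq:code}.

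If the support is $\{0\}$, then $v_2$ is the indicator function of $M$. Position $0$ contributes $A_3$ and each position in $M$ contributes $A_2$, whatever $v_1$ is. A position $i\in E$ contributes $A_1$ if $v_1(i)=1$, and $A_0$ otherwise. Summing over $v_1\in\cC$ gives $A_3A_2^{\#M}A_0^{\#E}Z_E(\theta)$. By translation invariance, each of the $n$ one-point supports gives the same sum. Their total is $\Lambda Z_E(\theta)$.

There are at most $4^n$ other terms, and each lies between $0$ and $A_3^2$.
\end{proof}

\section{Hardness of counting value sets}

The preceding results combine into a deterministic reduction, once the field and the root of unity are supplied.

\begin{theorem}\label{thm:reduction}
There is an absolute constant $n_0$ with the following property. Suppose that we are given
\begin{itemize}
\item a graph $\Gamma$ with $\nu$ vertices and $\mu$ edges;
\item coprime odd integers $a,b\ge\max(\nu,\mu)+2$ with $n=ab\ge n_0$;
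\item a field $\F_q$ of characteristic $p>n^3$ with $q\ge2^{n^4}$, and an element $\zeta\in\F_q$ of order $n$.
\end{itemize}
Then one can construct a polynomial $f\in\F_q[x]$ of degree at most $21n^3$ such that any integer $X$ with $|X-\#V_f|\le2^{-n^3}q$ determines the solution of the cut counting problem for $\Gamma$. Both the construction of $f$ and the recovery of the solution from $X$ take deterministic time $(\log q)^{O(1)}$.
\end{theorem}

\begin{proof}
Take $E$ from Proposition~\ref{prop:cuts} and $f$ from Section~\ref{sec:construction}. Since $q\ge2^{n^4}$, the error term in Proposition~\ref{prop:count} is less than $2^{-n^3}q$ for large $n$. So the number $\tilde\rho=1-nX/q$ satisfies $|\tilde\rho-\rho|\le2n\,2^{-n^3}$.

By \eqref{eq:sizes},
\[ \Lambda\theta^n\ge A_3(A_0A_1A_2)^n=A_3\,2^{-(4+o(1))n^2\log n},\qquad A_3=2^{-(20+o(1))n^2\log n}. \]
For large $n$, both $4^nA_3^2$ and $2n\,2^{-n^3}$ are therefore less than $\Lambda\theta^n/10$. By Proposition~\ref{prop:expansion}, the rational number $\tilde Z=(\tilde\rho-\rho_0)/\Lambda$ satisfies
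\[ |\tilde Z-Z_E(\theta)|<\theta^n/5. \]

Write $Z_E(T)=\sum_{l=0}^nz_lT^l$. The $z_l$ are nonnegative integers with sum at most $2^n$, and $2^n\theta<1/5$ by \eqref{eq:sizes}. Hence for $0\le l\le n$,
\[ \Big|\,\theta^{-l}\Big(\tilde Z-\sum_{i<l}z_i\theta^i\Big)-z_l\Big|<\frac{\theta^{n-l}}5+2^n\theta<\frac12. \]
Successive rounding gives $z_0,z_1,\dots,z_n$. Proposition~\ref{prop:cuts} then gives the numbers of cuts.
\end{proof}

\subsection{Prime fields}

\begin{theorem}\label{thm:prime}
Counting the value set of a dense polynomial over a prime field is \#P-complete under zero-error randomized Turing reductions. For every fixed $0<\varepsilon<1$, the $\varepsilon$-approximate value set problem is \#P-hard under such reductions.
\end{theorem}

\begin{proof}
Membership in \#P was noted in the introduction. An exact count is also an approximate one, so it suffices to prove the second statement.

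Given $\Gamma$, let $a$ be the least odd integer that exceeds both $\max(\nu,\mu)+1$ and a sufficiently large constant. Put $b=a+2$, $n=ab$ and $N=2^{n^{\lceil4/\varepsilon\rceil}}$. By the Siegel--Walfisz theorem \cite[Chapter 5]{IK}, a proportion $\gg1/\log N$ of the integers in $(N,2N]$ that are congruent to $1$ modulo $n$ are prime. Sampling and primality testing \cite{AKS} produce such a prime $p$ in expected polynomial time. A random element of $\F_p^*$ raised to the power $(p-1)/n$ has order $n$ with probability at least $1/n$, and its order can be checked. This produces $\zeta$.

Now $\log p\ge(\log p)^\varepsilon\ge n^4$. So Theorem~\ref{thm:reduction} applies with $q=p$. Its polynomial has degree at most $(\log p)^\varepsilon$, and $p/2^{(\log p)^\varepsilon}\le2^{-n^3}p$. One oracle call therefore solves the cut counting problem for $\Gamma$. The random choices affect only the running time.
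\end{proof}

A list of coefficients is easily converted into a list of nonzero terms, which gives the following.

\begin{corollary}
Counting the value set of a sparse polynomial over a prime field is \#P-hard under zero-error randomized Turing reductions.
\end{corollary}

\begin{remark}\upshape
Randomness is used only to find $p$ and $\zeta$, and it can be avoided if extension fields are allowed. Let $p$ be the least prime congruent to $1$ modulo $n^3$. By Linnik's theorem \cite[Chapter 18]{IK} we have $p\le n^{O(1)}$, so $p$ and $\zeta\in\F_p$ can be found by search. The field with $p^{n^4}$ elements can then be built in deterministic polynomial time \cite{Shoup}. Thus the running time $(pmd)^{O(d)}$ in \cite{CHW} cannot be improved to $(pmd)^{O(1)}$ unless $\mathrm{P}=\mathrm{P}^{\#\mathrm{P}}$. The same $f\in\F_p[x]$ has $c_f=(1-\rho)/n$ over every finite extension of $\F_p$. So computing the constant in \eqref{eq:cohen} is \#P-hard under deterministic reductions.
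\end{remark}

\subsection{Sets of primes of positive density}

Theorem~\ref{thm:reduction} asks little of a large prime $p$. It is enough that $p-1$ have two prime factors of moderate size. Tur\'an's second moment method shows that most primes qualify.

\begin{proposition}\label{prop:turan}
For every $\eta>0$ there is an integer $D$ with the following property. For all large $N$ and all $x\ge2^N$, a proportion at least $1-\eta$ of the primes $p\le x$ are such that $p-1$ has two distinct prime factors in $(N,N^D]$.
\end{proposition}

\begin{proof}
Let $W(p)$ be the number of primes $\ell\in(N,N^D]$ that divide $p-1$. Fix $D$ and let $N\to\infty$. By Mertens' theorem, $\sum_\ell1/(\ell-1)=\ln D+o(1)$. All moduli $\ell$ and $\ell\ell'$ are at most $(\log x)^{2D}$. So the Siegel--Walfisz theorem shows that, for a uniformly random prime $p\le x$, the variable $W(p)$ has mean $\ln D+o(1)$ and variance at most $\ln D+o(1)$. For $D\ge3$, Chebyshev's inequality bounds the probability that $W(p)\le1$ by $\ln D/(\ln D-1)^2+o(1)$. This is less than $\eta$ if $D$ is large enough.
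\end{proof}

\begin{theorem}\label{thm:density}
Let $0<\varepsilon<1$, and let $\cP$ be a set of primes of positive lower density among all primes. Suppose that a randomized polynomial-time algorithm solves the $\varepsilon$-approximate value set problem with probability at least $2/3$ on every input with $p\in\cP$. Then $\mathrm{P}^{\#\mathrm{P}}=\mathrm{BPP}$.
\end{theorem}

\begin{proof}
Let $4\eta$ be the lower density of $\cP$, and take $D$ from Proposition~\ref{prop:turan}. For a large integer $N$, put $x=2^{2N^{\lceil8D/\varepsilon\rceil}}$. Call a prime $p\le x$ \emph{good} if $p\in\cP$, $p\ge\sqrt x$, and $p-1$ has distinct prime factors $a,b\in(N,N^D]$. A uniformly random prime $p\le x$ is good with probability at least $2\eta$.

For a good prime we can find $a$ and $b$ by trial division, and then $\zeta$ as before. With $n=ab$ we have $\log p\ge(\log p)^\varepsilon\ge N^{8D}\ge n^4$. So Theorem~\ref{thm:reduction} applies over this one field to \emph{every} graph with at most $N-2$ vertices and at most $N-2$ edges. Run the assumed algorithm repeatedly and take the median of its answers. This solves the cut counting problem for each such graph in time $N^{O(1)}$, with exponentially small error probability.

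We cannot tell whether $p$ is good, so we check the result. By Lund, Fortnow, Karloff and Nisan \cite{LFKN}, the value of any \#P function has an interactive proof with perfect completeness and arbitrarily small constant soundness error. The honest prover runs in polynomial time with a \#P oracle, and hence with an oracle for cut counting. Given an input, choose $N$ of polynomial size so that all the queries of the honest prover are graphs of the size just described.

In one \emph{trial}, draw a random prime $p\le x$ and simulate the protocol, answering the prover's queries by the procedure above. The verifier uses independent random bits. We abandon the trial if a search fails or a polynomial time limit is exceeded. With probability at least $\eta$, the prime is good and every query is answered correctly, so that the verifier accepts the true value. Whatever the prime, soundness bounds the probability that a false value is accepted.

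Perform $\lceil2/\eta\rceil$ independent trials, with soundness error $\eta/100$ in each, and output the first accepted value. This is the true value with probability greater than $2/3$. Thus every \#P function can be computed in randomized polynomial time with bounded error, and $\mathrm{P}^{\#\mathrm{P}}=\mathrm{BPP}$.
\end{proof}

\section{Open Problems}

Our reduction needs $p-1$ to have divisors of moderate size. Is counting value sets hard for every family of large primes, for instance when $(p-1)/2$ is also prime?

Our polynomials are compositions, and their hardness lies in the main term of \eqref{eq:cohen}. For a Morse polynomial of degree $d<p$ the constant in that term is $\sum_{l=1}^d(-1)^{l-1}/l!$, so any hardness would have to come from the error term. Is exact counting hard for such polynomials, or for random ones?

Finally, our degrees grow like a power of $\log p$, so the results do not bear on the conjecture in \cite{CHW} about fixed degree. What is the complexity when the degree grows like a power of $\log\log p$?

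\end{document}
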